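# The Capacity of Wireless Erasure Networks Is Uncomputable, With or Without Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** One source sends one message to one destination across an acyclic network. Every node broadcasts one bit per slot, the links erase independently, and there is no interference. If the destination is told the location of every erasure, the capacity is known to equal the min-cut. This paper shows that, without this side information, no algorithm can approximate the capacity to a prescribed accuracy or decide whether it equals the min-cut. Both statements remain true when everything the destination receives is fed back to every node. The proof shows that, at the min-cut rate, certain relays must deliver their entire erasure patterns to designated nodes. Delivering all of these patterns through a suitable network encodes the halting problem.

## I. Introduction

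The capacity of a single erasure channel is the fraction of symbols that arrive. The receiver knows at no cost which symbols are missing. In a network this knowledge is scattered among the relays, and passing it on uses the same links that carry the message.

This paper considers the binary wireless erasure network of Dana, Gowaikar, Palanki, Hassibi and Effros [1]. They proved that its unicast capacity is the min-cut, assuming that the destination is given all erasure locations. Lun et al. [2] reach the min-cut by recording coding coefficients in packet headers. Smith and Hassibi [3] replace both coding and side information by acknowledgments from the destination and an identifier in each packet. None of these models charges for the bookkeeping. Two questions therefore remain. What is the Shannon capacity when every bit is counted? And does feedback from the destination restore the min-cut formula?

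Among networks without interference, the two neighboring cases are understood. The cut-set bound is tight for broadcast without noise [4] and for noise without broadcast [5]. The result here is that, when broadcast is combined with independent binary erasures, the capacity has no computable description. This holds although:

- there is one source, one destination and one message;
- the graph is acyclic, with at most seven links on any path;
- every link is a binary erasure channel with a rational parameter;
- no two signals are ever superposed;
- the destination may have perfect feedback to every node.

Undecidability is known for multi-message network coding [6] and for exact and approximate entropic representation of matroids [7], [8]. The closest earlier result is due to Wydaeghe [9], who deduced from MIP\*=RE [10] that the capacity of Gaussian relay networks is uncomputable. He also reports a result of Peng for general discrete relay channels. The construction in [9] has no feedback. It relies on superposition of signals, both to encode the hard problem and to convert many demands into one. Neither step is available in an erasure network.

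Two lemmas take their place. Lemma 2 shows that a tight min-cut forces a relay's noise to reach a particular node, even with feedback. It is related to Cover's relay problem, treated without feedback in [11]–[13]. Its proof draws on the tight destination cut of [14] and the information-constrained couplings of [15]. Lemma 3 shows that one extremal value of an erasure entropy forces an arbitrary nonlinear code to be close to a system of parity checks of weight three. The undecidable problem itself comes from Fu, Yu, Zhang and Zhao [16]. Group relations are encoded by the Dowling construction, as in [7].

## II. Network Model and Notation

A network is a finite directed acyclic graph with a source $s$ and a destination $d$. Each link $(i,j)$ has a rational reception probability $\mu_{ij}=1-\epsilon_{ij}$. Absent links have $\mu_{ij}=0$, and links with $\mu_{ij}=1$ are called *perfect*.

In each slot every node other than $d$ sends one bit, the same on all its outgoing links. Erasures are independent across links and slots. A node observes each incoming link separately, as a symbol in $\{0,1,?\}$. The *pattern* of a link is the set of slots in which it does not erase.

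The source holds a uniform message $W$. The bit sent by any other node is an arbitrary function of its earlier observations. After $n$ slots, $d$ estimates $W$. The capacity $C$ is the supremum of the rates achievable with vanishing average error.

The feedback capacity $C_F$ is defined in the same way, except that every node, including $s$, also knows everything $d$ received in earlier slots. This subsumes end-to-end acknowledgments. In both models codes may be taken to be deterministic, by fixing the best value of any randomness.

## III. Cut-set Upper Bound and Main Result

As in [1], [3], define
$$C_{\rm cut}=\min_{S:\ s\in S,\ d\notin S}\ \sum_{i\in S}\Big(1-\prod_{j\notin S}\epsilon_{ij}\Big).$$
The cut-set bound gives $C\le C_F\le C_{\rm cut}$.

**Theorem 1.** *There is an algorithm that, given a Turing machine $\mathsf M$ and an integer $j\ge1$, constructs a network $\mathcal N_j$ of depth seven with the following properties.*

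1. *If $\mathsf M$ halts on empty input, then $C=C_F=C_{\rm cut}$ for every $\mathcal N_j$.*
2. *Otherwise, $C\le C_F<C_{\rm cut}$ for all but finitely many $\mathcal N_j$.*

**Corollary 1.** *No algorithm, given a network and a rational $\varepsilon>0$, outputs $C$ to within $\varepsilon$. No algorithm decides whether $C=C_{\rm cut}$. Both statements also hold for $C_F$. More generally, any procedure that accepts only networks with $C<C_{\rm cut}$ fails to accept some network with $C_F<C_{\rm cut}$.*

*Proof.* Suppose a procedure violated the last statement. Run it on $\mathcal N_1,\mathcal N_2,\dots$ in parallel. It accepts one of them exactly when $\mathsf M$ does not halt. This is impossible, because the non-halting machines are not recursively enumerable.

An algorithm deciding either equality would give such a procedure. So would an approximation algorithm: decrease $\varepsilon$ until the estimate plus $\varepsilon$ is below the rational number $C_{\rm cut}$. ∎

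It may seem that one message cannot create a hard coding problem, since information about it is equally useful along every route. The noise behaves differently. When the cut at the destination is tight, there is no room to forward erasure patterns across it. They must be removed earlier, at nodes that hold the matching observations. Each pattern then acts as a separate message with its own receiver.

## IV. Proof Preliminaries

### A. Notation and standard estimates

Logarithms are binary, $h$ is the binary entropy function, and all random variables are finite. The notation $o(\cdot)$ refers to a sequence with $n\to\infty$. A *word* is an element of $\mathbb F_2^n$, and $|\cdot|$ denotes weight. Subsets of $[n]$ are identified with their indicator words.

The observation $X_A$ consists of the set $A$ and the bits $X_t$, $t\in A$. A *fresh set of density $\alpha$* contains each index independently with probability $\alpha$, independently of the other variables.

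**(P1)** A random binary string of length $O(n)$ and expected weight $o(n)$ has entropy $o(n)$.

**(P2)** Put $\phi(m)=1-h((1+m)/2)$. This is a power series in $m^2$ with positive coefficients summing to one, the first being $1/(2\ln 2)$. Hence, for $|m|\le1$,
$$m^2/2\le\phi(m)\le m^2-m^2(1-m^2)/4 .$$
Let $\zeta_t=(-1)^{Z_t}$ for a word $Z$. If $H(Z|R)\ge(1-\delta)n$ and $g\in[-1,1]^n$ is a function of $R$, subadditivity and Cauchy–Schwarz give $|\mathbb E\langle\zeta,g\rangle|\le n\sqrt{2\delta}$.

**(P3)** (Marton [17].) Let $B$ consist of $O(n)$ independent bits, and let $I(B;R)=o(n)$. For each value of $R$, the conditional law of $B$ can be coupled with its unconditional law so that the expected Hamming distance, averaged over $R$, is $o(n)$.

**(P4)** (Friedgut, Kalai and Naor [18].) If $f:\{\pm1\}^n\to\{\pm1\}$ has Fourier weight $1-\delta$ in degree one, then $f$ agrees with a coordinate or its negative outside an $O(\delta)$ fraction of the inputs. The constant is absolute.

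### B. Halting and approximate permutations

Let $L$ be a system of binary equations $z_i+z_{i'}+z_{i''}=b$. Its *solution group* is generated by involutions $z_i$ and a central involution $J$. For each equation, the three generators commute and have product $J^b$. An *operator solution* is a finite-dimensional unitary representation sending $J$ to $-I$. Write $\omega^*(L)$ for the entangled value of the associated linear-system game. Only the following two facts about it are used.

**Theorem 2.**

(a) ([16, Theorem 1].) *From $\mathsf M$ one can compute a system $L$ that has an operator solution if $\mathsf M$ halts, and has $\omega^*(L)\le0.9135$ otherwise.*

(b) ([19], [20].) *Suppose a sequence of assignments of unitary matrices to the generators makes every relator tend to $I$ in normalized Hilbert–Schmidt norm, while $J$ stays bounded away from $I$. Then $\omega^*(L)=1$.*

For sequences of $n\times n$ permutation matrices, write $U\approx U'$ if the permutations differ at $o(n)$ points.

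**Lemma 1.** *From $\mathsf M$ one can compute a finite set $\mathcal G$, containing distinct symbols $e,J$, and a set $\mathcal T\subseteq\mathcal G^3$, containing $(g,e,g)$ and $(e,g,g)$ for every $g$, such that:*

1. *If $\mathsf M$ halts, there are permutation matrices $\Pi_g$ with $\Pi_{g_1}\Pi_{g_2}=\Pi_{g_3}$ for all $(g_1,g_2,g_3)\in\mathcal T$, and $\Pi_J$ is an involution without fixed points.*
2. *If there is a sequence of $n\times n$ permutation matrices with $U_{g_1}U_{g_2}\approx U_{g_3}$ for all these triples, and $U_J$ moves at least $n/3$ points, then $\mathsf M$ halts.*

*Proof.* Write the relators of the solution group without inverses. Let $\mathcal G$ consist of $e$, the generators, and the proper prefixes of the relators. Besides the required triples, include every triple (prefix, next letter, next prefix), with a complete relator replaced by $e$.

Finitely generated linear groups are residually finite (Malcev). An operator solution therefore gives a finite quotient in which $J\ne e$. Its regular representation proves part 1. In part 2, the permutation matrices satisfy the hypothesis of Theorem 2(b), so $\mathsf M$ halts by Theorem 2(a). ∎

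## V. Proof for Four Nodes, and for Parallel Branches

The basic mechanism already appears with two relays $a,b$. Fix $0<p\le1/2$, put $c=2p-p^2$, and take the links
$$\mu_{sa}=\mu_{sb}=p,\qquad \mu_{ab}=\rho\ge p(1-p),\qquad \mu_{bd}=c .$$
The min-cut is $c$.

**Theorem 3.** *In this network, $C=c$ and $C_F=c$ are each equivalent to $\rho\ge h(p)+p(1-p)$.*

For $p=1/2$ the threshold is $5/4$. The min-cut is then unattainable even with feedback and a perfect link from $a$ to $b$.

The converse will be needed for many copies at once. A *network with $k$ branches* has nodes $u_i,a_i,b_i$, $1\le i\le k$, arranged as follows.

- The source is heard only by the $u_i$, over perfect links, and they hear nobody else. When $k=1$, the choice $u_1=s$ is also allowed.
- The node $u_i$ is heard only by $a_i$ and $b_i$, each with probability $p$.
- The node $b_i$ is heard only by $d$, with probability $c$. The destination hears only these nodes.

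The $a_i$ and any further nodes form an arbitrary interior network, which may have links to the $b_i$. Let $A_i,B_i$ be the patterns from $u_i$ to $a_i,b_i$. Let $V_i$ be everything $b_i$ observes from the interior.

Suppose $C_F=kc$, and take feedback codes with $H(W)=kcn-o(n)$ and vanishing error. Fix the patterns on the links into $d$ so that the conditional error still vanishes and at most $kcn+o(n)$ bits arrive. The message and the other patterns keep their independent laws. Let $D$ be the bits that arrive. Fano's inequality and $H(D)\le kcn+o(n)$ give
$$H(W|D)=o(n),\qquad H(D|W)=o(n).\tag{1}$$
The word sent by each $u_i$ is a function of $(W,D)$.

**Lemma 2.** *For these codes, $H(A_i\mid W,D,V_i)=o(n)$ for every $i$.*

*Proof.* Write $A=A_i$, $B=B_i$ and $T=(D,V_i)$. Let $X$ be the word sent by $u_i$, and let $\mathcal E$ be the tuple of all patterns that have not been fixed.

Let $O$ consist of the observations on all links leaving $u_1,\dots,u_k$, together with the other patterns in $\mathcal E$. Split it as $O=(O_1,X_B)$, where $O_1$ contains all the other components. Running the downstream nodes and the feedback defines a value $T(o)$ for every formal value $o$ of $O$.

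This map has the rectangle property of two-party protocols:
$$T(o_1,o_2)=T(o_1',o_2')\quad\Longrightarrow\quad T(o_1,o_2')=T(o_1,o_2).\tag{2}$$
Indeed, the next bit of $b_i$ depends only on $o_2$ and the past of $T$. Since only $d$ hears $b_i$, every other new component of $T$ depends only on $o_1$ and the past of $T$. Induction on time proves (2).

*A bound for all couplings.* Let $B'$ be any random set with the same conditional law as $B$ given $(W,T)$, coupled arbitrarily with $O_1$. Put $O'=(O_1,X_{B'})$. Since $(W,T)$ determines $X$, (2) gives $T(O')=T$. So $H(W|O')=o(n)$ by (1). As $O_1$ contains every pattern in $\mathcal E$ except $B$,
$$\begin{aligned}H(O')&\ge H(W,T,O_1)+H(B'|W,T,O_1)-o(n)\\&\ge kcn+H(\mathcal E)-nh(p)+H(B'|W,T,O_1)-o(n).\end{aligned}$$

Let $\nu$ be the law that $O$ would have if the $u_l$ sent independent uniform bits. It assigns to a consistent observation the probability of its patterns times $2^{-\sum_l|A_l\cup B_l|}$. Each pattern in $O'$ has its original marginal law. Hence
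$$H(O')\le-\mathbb E\log\nu(O')=H(\mathcal E)+kcn-\big(\mathbb E|A\cap B'|-np^2\big).$$
Combining the two bounds gives
$$\mathbb E|A\cap B'|-np^2\le nh(p)-H(B'|W,T,O_1)+o(n).\tag{3}$$

*Choosing the coupling.* Put
$$\bar A_t=\mathbb E[A_t\mid W,T,A_1,\dots,A_{t-1}],\qquad \Psi=\sum_t\mathbb E(A_t-\bar A_t)^2,$$
where the subscripts now denote slots. Given $(W,T,O_1)$, draw independent bits $\tilde B_t$ with means $p+\frac p4(A_t-\bar A_t)$.

Given $W$, $T$ and the earlier bits of $A$ and $\tilde B$, the mean of $\tilde B_t$ is $p$. Thus $\tilde B$ is i.i.d. Bernoulli$(p)$ given $(W,T)$. Moreover,
$$\mathbb E|A\cap\tilde B|=np^2+\frac p4\Psi,$$
$$nh(p)-H(\tilde B|W,T,O_1)\le\frac{(p/4)^2\Psi}{p(1-p)\ln2}\le\frac1{2\ln 2}\cdot\frac p4\Psi .$$
The second line bounds relative entropy by $\chi^2$-divergence.

The pair $(W,T)$ is a function of $W$, $D$ and the patterns other than $B$. Therefore $I(B;W,T)\le H(D|W)=o(n)$. By (P3), changing an expected $o(n)$ bits of $\tilde B$ produces an admissible $B'$. By (P1), the last two displays hold for $B'$ up to $o(n)$.

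Since $2\ln2>1$, (3) forces $\Psi=o(n)$. Finally, $h(x)\le2\sqrt{x(1-x)}$ gives
$$H(A|W,T)=\sum_t\mathbb Eh(\bar A_t)\le2\sqrt{n\Psi}=o(n).\qquad∎$$

*Proof of Theorem 3.* Suppose $C_F=c$, and let $N$ be the pattern from $a$ to $b$. The observations of $b$ contain $B$ and $N$, and they determine $D$. By (1) and Lemma 2, they determine $W$ and $A$ up to $o(n)$ bits. Comparing entropies,
$$cn+2nh(p)+H(N)-o(n)\le n(h(p)+p)+H(N)+\rho n,$$
so $\rho\ge h(p)+p(1-p)$.

Conversely, suppose this inequality holds. Let $a$ send its pattern, and enough random parities to supply the bits that it received and $b$ did not. This fits on the link after an arbitrarily small shortening of the source's block. Node $b$ then sees an erasure channel of capacity $c$, decodes, and forwards the message. ∎

## VI. Proof for the General Network

This section proves Theorem 1. Fix $\mathcal G$ and $\mathcal T$ from Lemma 1.

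### A. Construction

Let $\Lambda=\mathcal G\times\{1,2,3\}$. Nodes will be named by the words they send. The *mixers* are $x,y,z$ and $r_\ell$ for $\ell\in\Lambda$. For $\ell=(g,1),(g,2),(g,3)$, let $(v_\ell,v_\ell')$ denote $(x,y),(y,z),(x,z)$ respectively. A *combiner* $w_\ell$ hears $v_\ell,v_\ell',r_\ell$. All links are perfect unless stated otherwise.

There is a finite set $\Theta$ of tests, listed below. Each test has a *target* mixer and its own *tester* node. Some also have their own *helper* node, which hears the target and is heard by the tester with the stated probability.

| Type | One for each | Target | Tester hears | Helper |
|---|---|---|---|---|
| 1 | $\ell\in\Lambda$ | $r_\ell$ | $v_\ell,v'_\ell,w_\ell$, each with probability $1/2$ | $7/8$ |
| 2a | $\ell\in\Lambda$ | $v_\ell$ | $v'_\ell,w_\ell,r_\ell$ | none |
| 2b | $\ell\in\Lambda$ | $v'_\ell$ | $v_\ell,w_\ell,r_\ell$ | none |
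| 3 | $(g_1,g_2,g_3)\in\mathcal T$ | $r_{g_3,3}$ | $w_{g_1,1},w_{g_2,2},w_{g_3,3},r_{g_1,1},r_{g_2,2}$ | none |
| 4 | (one test) | $y$ | $w_{e,1},w_{J,1},r_{e,1},r_{J,1}$ | $1/2$ |

Put
$$\lambda=j+4|\Theta|,\qquad p=2^{-\lambda},\qquad K=\lfloor2^\lambda/(\lambda+3)\rfloor,\qquad k=K|\Theta| .$$
Since $p\lambda\le h(p)\le p(\lambda+1/\ln 2)$,
$$kc\le\tfrac12,\qquad K(h(p)+p)<1,\qquad Kh(p)\to1\ \text{ as }j\to\infty.\tag{4}$$

The network $\mathcal N_j$ has $k$ branches, with $K$ assigned to each test. Suppose branch $i$ belongs to test $\theta$. The target of $\theta$ hears $a_i$. The node $b_i$ hears the tester of $\theta$, and every $a_{i'}$ that belongs to a different test with the same target. Letting one word serve several demands in this way follows the idea of [21].

The layers are the source, the $u_i$, the $a_i$, the mixers, the combiners and helpers, the testers, the $b_i$, and the destination. So the depth is seven.

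The min-cut is $kc$. The destination cut has this value, and any cut crossed by a link of probability at least $1/2$ has value at least $kc$. Consider any other cut $S$. It contains every $u_i$. If $b_i\in S$, then $b_i$ contributes $c$. If $b_i\notin S$, then $a_i\notin S$, because a path of links of probability at least $1/2$ joins $a_i$ to $b_i$. In that case $u_i$ contributes $c$.

### B. Achievability when the machine halts

Use blocks of $n$ slots, with each layer working one block behind the previous one. The resulting rate loss vanishes with the number of blocks. By (4), all small $\eta>0$ satisfy $K(h(p)+p+\eta)<1-\eta$. Let $n'=(1-\eta)n-O(1)$ be a multiple of the size of the $\Pi_g$, and let these matrices act on $\mathbb F_2^{n'}$ by direct sums.

The source gives each $u_i$ an independent message of rate $c-\eta$. The node $u_i$ encodes it for an erasure channel of capacity $c$. Each $a_i$ broadcasts a description of its observation in $n(h(p)+p+\eta)$ bits, which suffices with high probability.

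For each test, concatenate its $K$ descriptions and pad to length $n'$. Each mixer sends the sum of the strings of the tests that target it. For $\ell=(g,\cdot)$, the combiner sends
$$w_\ell=v_\ell+\Pi_gv'_\ell+r_\ell .$$
Each helper sends $n$ random parities of its target. Every tester then recovers its target with high probability:

- In type 1, each target bit is found from three received bits, independently with probability $1/8$. About $7n'/8$ unknowns remain, and about $7n/8$ parities arrive.
- Type 2 is immediate.
- In type 3, $r_{g_3,3}=w_{g_3,3}+w_{g_1,1}+r_{g_1,1}+\Pi_{g_1}(w_{g_2,2}+r_{g_2,2})$.
- In type 4, the tester knows $(I+\Pi_J)y$. This leaves $n'/2$ unknowns, and about $n/2$ parities arrive.

The tester broadcasts its target. Each $b_i$ subtracts the strings of the other tests and obtains the observation of $a_i$. Together with its own observation, this lets it decode its message, which it forwards to $d$. No feedback is used, and letting $\eta\to0$ proves part 1 of Theorem 1.

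### C. Entropy constraints at the min-cut rate

Fix $j$ with $C_F=kc$, and take codes as in Section V. Put $R=(W,D)$ and $\mathbf A=(A_1,\dots,A_k)$, the tuple of patterns at the nodes $a_i$. The words of the $a_i$, mixers, combiners and helpers are functions of $(R,\mathbf A)$.

Let $N$ be the tuple of patterns on the links into testers. Feedback can make the words depend on $N$, but $I(N;R,\mathbf A)\le H(D|W)=o(n)$. By (P3) there is a copy $N^*$ of $N$, independent of $(R,\mathbf A)$, at expected distance $o(n)$ from $N$. Let $\Sigma_\theta$ be the observation of the same words by tester $\theta$ through the patterns $N^*$. By (P1), it determines the true observation up to $o(n)$ bits.

Let $v$ be the target of $\theta$. Divide $\mathbf A$ into three parts:

- $\mathbf A'$, the patterns of test $\theta$;
- $\mathbf A''$, those of the other tests with target $v$;
- $\mathbf A'''$, the rest.

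Lemma 2 gives $H(\mathbf A'|R,\Sigma_\theta,\mathbf A'')=o(n)$. By (1), $H(\mathbf A'|R,\mathbf A'')\ge nKh(p)-o(n)$. Thus
$$I(\mathbf A',\mathbf A'';\Sigma_\theta|R)\ge nKh(p)-o(n).$$
Now $v$ is a function of $(R,\mathbf A',\mathbf A'')$, and $\Sigma_\theta$ is a function of $(R,v,\mathbf A''',N^*)$. Therefore
$$I(\mathbf A',\mathbf A'';\Sigma_\theta|R,v)\le I(\mathbf A',\mathbf A'';\mathbf A'''|R)\le H(D|W)=o(n).\tag{5}$$
It follows that $I(v;\Sigma_\theta|R)\ge nKh(p)-o(n)$. The bound on the middle term of (5) also shows that, given $R$, the word $v$ shares only $o(n)$ information with all the other mixers together.

Assume from now on that $C_F=C_{\rm cut}$ for infinitely many $j$. Choose a sufficiently long code for each such $j$. The tests do not depend on $j$, so (4) yields a single sequence along which
$$I(v;\Sigma_\theta|R)=n-o(n)\quad\text{for every test }\theta\text{ with target }v.\tag{6}$$
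Every mixer is a target. Hence, given $R$, the mixers are jointly uniform up to an entropy loss of $o(n)$. With $Q=(R,(r_\ell)_{\ell\in\Lambda})$, it follows that
$$H(x,y,z|Q)=3n-o(n),\tag{7}$$
$$H(v_\ell,w_\ell|Q)=2n-o(n),\qquad H(v'_\ell,w_\ell|Q)=2n-o(n),\tag{8}$$
$$H\big((v_\ell)_A,(v'_\ell)_B,(w_\ell)_G\mid Q,A,B,G\big)\le\tfrac{11}8n+o(n),\tag{9}$$
$$H(w_{g_1,1},w_{g_2,2},w_{g_3,3}|Q)\le2n+o(n)\quad\text{for }(g_1,g_2,g_3)\in\mathcal T,\tag{10}$$
$$H(y\mid Q,w_{e,1},w_{J,1})\le n/2+o(n).\tag{11}$$
Here $A,B,G$ are fresh sets of density $1/2$.

Equation (8) follows from the type 2 tests and (7). In a type 1 test, the helper supplies at most $7n/8$ of the information in (6). The other three links carry $3n/2$ bits on average and must supply $n/8-o(n)$ bits about $r_\ell$, which gives (9). In a type 3 test, the $3n$ combiner bits reveal $n-o(n)$ bits about $r_{g_3,3}$ given $R,r_{g_1,1},r_{g_2,2}$, which gives (10). The type 4 test gives (11).

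### D. Erasures force parity checks

**Lemma 3.** *Suppose that any two of the words $X,Y,Z$ have joint entropy $2n-o(n)$ given $Q$. Suppose also that, for fresh sets of density $1/2$,*
$$H(X_A,Y_B,Z_G\mid Q,A,B,G)\le\tfrac{11}8n+o(n).$$
*Then there is a random variable $\Omega$ with $I(\Omega;X,Y,Z|Q)=o(n)$, together with permutation matrices $P,P'$ and a word $\xi$ determined by $(Q,\Omega)$, such that*
$$\mathbb E|Z+PX+P'Y+\xi|=o(n).$$

*Proof.*

*Step 1: all densities.* Let $nF(\alpha,\beta,\gamma)$ be the entropy in the hypothesis when $A,B,G$ have densities $\alpha,\beta,\gamma$. Differentiating gives
$$\partial_\gamma F=\frac1n\sum_tH(Z_t\mid Q,X_A,Y_B,Z_{G\setminus\{t\}}).\tag{12}$$
This lies in $[0,1]$ and is nonincreasing in $\gamma$. The same holds in the other variables. So $\Delta=\alpha+\beta+\gamma-F$ is nonnegative, and it is nondecreasing, convex and 1-Lipschitz in each variable.

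Any subsequential limit of $\Delta$ vanishes on the coordinate planes and is at most $1$ at $(1,1,1)$. By convexity it is at most $\alpha\beta\gamma$. By hypothesis it attains this bound at $(\frac12,\frac12,\frac12)$. A nonnegative concave function on an interval that vanishes at an interior point is zero. Applying this in each variable in turn shows that the limit is $\alpha\beta\gamma$. Hence $|\Delta-\alpha\beta\gamma|\le\varepsilon$ uniformly, for some positive $\varepsilon=o(1)$.

Take $\gamma=\sqrt\varepsilon$. By concavity, (12) is at most $1-\alpha\beta+2\sqrt\varepsilon$. Adjoin $Z_G$ to $Q$, as in the pinning method of [22]. This reveals $o(n)$ information, so the pairwise entropies remain $2n-o(n)$. For the new $Q$ and all $\alpha,\beta$,
$$\sum_tH(Z_t\mid Q,X_A,Y_B)\le(1-\alpha\beta)n+o(n).\tag{13}$$

*Step 2: each bit is either known or unbiased.* Put $\zeta_t=(-1)^{Z_t}$. For fixed sets $A,B$, define
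$$m(A,B)=\mathbb E[\zeta\mid Q,X_A,Y_B].$$
This is a function of the sets and the *data* $(Q,X,Y,Z)$. Random sets will be substituted into this function. From now on $t$ is uniform on $[n]$ and independent of the data.

Fix integers $q,q'\ge1$. Partition $[n]$ into $A_1,\dots,A_q$, and separately into $B_1,\dots,B_{q'}$, by assigning indices independently and uniformly. Write $m^{il}=m(A_i,B_l)$. These vectors are nearly orthogonal:
$$\mathbb E\langle m^{il},m^{i'l'}\rangle=o(n)\qquad\text{if }(i,l)\ne(i',l').\tag{14}$$

To see this, assume by symmetry that $i\ne i'$. Let $R_0$ consist of $Q$, the partitions and $Y_{B_l}$, and put $V=(X_{A_{i'}},Y)$. The pairwise entropies give $H(Z|R_0)=n-o(n)$ and $I(X_{A_i};V|R_0)=o(n)$. Draw $Z'$ from the law of $Z$ given $(R_0,X_{A_i})$, using new randomness. By data processing, $H(Z'|R_0,V)=n-o(n)$. The left side of (14) equals $\mathbb E\langle(-1)^{Z'},m^{i'l'}\rangle$, which is $o(n)$ by (P2).

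Expanding $\mathbb E\|\zeta-\sum_{i,l}m^{il}\|^2\ge0$ now gives
$$\mathbb E\,m_t(A,B)^2\le\alpha\beta+o(1)$$
for fresh sets of densities $\alpha=1/q$, $\beta=1/q'$. On the other hand, (13) says $\mathbb E\phi(m_t)\ge\alpha\beta-o(1)$. By (P2),
$$\mathbb Em_t^2=\alpha\beta+o(1),\qquad \mathbb Em_t^2(1-m_t^2)=o(1).$$

Let $\mathcal K(A,B)$ be the event $|m_t(A,B)|>1/2$. Guessing $\zeta_t$ by the sign of $m_t$ has conditional error $(1-|m_t|)/2$. Therefore
$$\Pr\mathcal K(A,B)=\alpha\beta+o(1),\qquad m_t(A,B)-\zeta_t\mathbf 1_{\mathcal K(A,B)}\to0\ \text{ in probability}.\tag{15}$$

These events are nearly monotone. If $A\subseteq A'$ and $B\subseteq B'$ are jointly independent of the data, then $\mathcal K(A,B)$ implies $\mathcal K(A',B')$ outside probability $o(1)$. Indeed, on the first event $\zeta_t$ is guessed with error $o(1)$. Off the second event, every guess from the larger observation has conditional error at least $1/4$.

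*Step 3: one coordinate of each word is responsible.* For fixed data and $t$, let $f(A)=1$ if $\mathcal K(A,[n])$ holds, and $f(A)=-1$ otherwise. Let $A$ have density $1/2$.

By (14) and (15), the events $\mathcal K(A,[n])$ and $\mathcal K(A^c,[n])$ each have probability $1/2+o(1)$, and their intersection has probability $o(1)$. Thus $f(A^c)=-f(A)$ with probability $1-o(1)$, and $\mathbb E\hat f(\emptyset)^2=o(1)$.

Let $A,A'$ have density $1/2$ and coordinatewise correlation $1/3$. Then $A\cap A'$ has density $1/3$. By (15) and monotonicity, $f(A)=f(A')=1$ with probability at least $1/3-o(1)$. If $\mathsf w$ is the degree-one weight of $f$, it follows that
$$\tfrac13-o(1)\le\mathbb Ef(A)f(A')=\mathbb E\sum_S3^{-|S|}\hat f(S)^2\le\mathbb E\Big[\frac{\mathsf w}3+\frac{1-\mathsf w}9\Big]+o(1).$$
So $\mathbb E\mathsf w\to1$. By (P4), $f$ agrees with probability $1-o(1)$ with a signed coordinate function $f_0$. Call that coordinate $\sigma(t)$; it depends on the data. Exchanging $X$ and $Y$ defines $\tau(t)$.

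Now let $A$ have density $1/q\le1/3$, and enlarge it at random to a set $A'$ of density $1/2$. Each missing index is added with a probability in $[1/4,1/2]$. So if $\sigma(t)\notin A$, then $f_0(A')=-1$ with conditional probability at least $1/4$, whichever sign $f_0$ has. Monotonicity therefore gives $\Pr(\mathcal K(A,B),\ \sigma(t)\notin A)=o(1)$. The same holds for $\tau(t)$ and $B$.

The event $\{\sigma(t)\in A,\ \tau(t)\in B\}$ has probability exactly $\alpha\beta$. Comparing with (15),
$$m_t(A,B)-\zeta_t\mathbf 1\{\sigma(t)\in A,\ \tau(t)\in B\}\to0\ \text{ in probability}\tag{16}$$
for all fixed $\alpha,\beta\in\{1,\frac13,\frac14,\dots\}$.

*Step 4: these coordinates avoid small sets.* Let $S\subseteq[n]$ be any random set, possibly dependent on the data but not on $t$, with $\mathbb E|S|=o(n)$. Then
$$\Pr(\sigma(t)\in S)=o(1),\qquad\Pr(\tau(t)\in S)=o(1).\tag{17}$$

To prove this, fix $q\ge3$ and take a new random partition $A_1,\dots,A_q$. Put $A_i'=(A_1\setminus S)\cup(A_i\cap S)$. Given the data and $S$, each $A_i'$ has the law of a fresh set of density $1/q$, so (16) applies to it. Let $g$ be $\sum_im(A_i',[n])$ with each entry clipped to $[-1,1]$. Then
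$$g_t\zeta_t-\mathbf 1\{\sigma(t)\in A_1\cup S\}\to0\ \text{ in probability}.$$

The vector $g$ is a function of $Q$, $Y$, the partition, $S$ and $X_{A_1\cup S}$. Given these, $Z$ has entropy at least $(1-1/q)n-o(n)$, by (P1). So (P2) gives $\limsup\Pr(\sigma(t)\in S)\le\sqrt{2/q}$. Since $q$ is arbitrary, the claim for $\sigma$ follows. The proof for $\tau$ is the same.

*Step 5: parity checks.* Take $\alpha=\beta=1/q$, and condition (16) on $\sigma(t)\in A$ and $\tau(t)\in B$. This event has probability $q^{-2}$ for every value of the data and $t$. Thus, for fresh $A,B$,
$$m_t\big(A\cup\{\sigma(t)\},B\cup\{\tau(t)\}\big)-\zeta_t\to0\ \text{ in probability}.\tag{18}$$
Let $q\to\infty$ slowly enough that (18) still holds, and put $\omega=(Q,X_A,Y_B)$. The new observations reveal $o(n)$ information. Write $\Pr_\omega$ for the conditional law given $\omega$.

Let $\eta\to0$ sufficiently slowly. Call two bits from different words a *bad pair* if their joint entropy under $\Pr_\omega$ is less than $2-\eta$. For each pair of words, take a maximal matching of bad pairs. By subadditivity, its expected size is at most $o(n)/\eta=o(n)$. Let $S$ be the set of all indices used in the three matchings. Every bad pair has an index in $S$.

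By (17) and (18), with probability $1-o(1)$ the indices $i=\sigma(t)$, $l=\tau(t)$ and $t$ have two properties. First, they all lie outside $S$. Second, some value of the triple $(X_i,Y_l,Z_t)$ has $\Pr_\omega$-probability at most $\eta$, where $i,l,t$ are treated as fixed indices.

By the first property, all Fourier coefficients of degree one and two of this triple's law are $O(\sqrt\eta)$. So each value of the triple has probability
$$\tfrac18\big(1\pm\mathbb E_\omega(-1)^{X_i+Y_l+Z_t}+O(\sqrt\eta)\big).$$
By the second property, $X_i+Y_l+Z_t$ is constant outside $\Pr_\omega$-probability $O(\sqrt\eta)$.

For each $\omega$ and $t$, choose $(i_t,l_t,\xi_t)$ to minimize $\Pr_\omega(Z_t\ne X_{i_t}+Y_{l_t}+\xi_t)$. These choices depend only on $\omega$, and the expected number of failures is $o(n)$. By (P1),
$$n-o(n)\le H(Z|\omega,Y)\le\mathbb E\,|\{i_t:t\in[n]\}|+o(n).$$
So changing an expected $o(n)$ values makes $t\mapsto i_t$ a permutation. The same is true of $t\mapsto l_t$. The lemma follows with $\Omega=(Z_G,X_A,Y_B)$. ∎

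### E. Completion of the proof

By (7)–(9), Lemma 3 applies to each triple $(v_\ell,v'_\ell,w_\ell)$. Generate the variables $\Omega_\ell$ with independent fresh sets and adjoin them all to $Q$. There are a fixed number of them, so (7), (10) and (11) remain valid.

By Lemma 3 and (P1), there are permutation matrices $P_\ell$, determined by $Q$, such that $w_\ell$ and $v_\ell+P_\ell v'_\ell$ determine each other up to $o(n)$ bits given $Q$. One may therefore replace the first by the second in (10) and (11).

By (7), the conditional entropy of a $Q$-dependent linear image of $(x,y,z)$ equals the expected rank of the map, up to $o(n)$. The map in (10) is
$$(x,y,z)\mapsto(x+P_{g_1,1}y,\ \ y+P_{g_2,2}z,\ \ x+P_{g_3,3}z).$$
Its rank over $\mathbb F_2$ is $2n+\operatorname{rank}(P_{g_1,1}P_{g_2,2}+P_{g_3,3})$. Similarly, the left side of (11) is $n-\mathbb E\operatorname{rank}(P_{e,1}+P_{J,1})+o(n)$. Hence
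$$\mathbb E\operatorname{rank}(P_{g_1,1}P_{g_2,2}+P_{g_3,3})=o(n),\qquad \mathbb E\operatorname{rank}(P_{e,1}+P_{J,1})\ge n/2-o(n).$$
The last rank is at least $n/3$ with probability at least $1/4-o(1)$. By Markov's inequality, one can fix values of $Q$ for which this holds and all the other ranks are $o(n)$.

For a permutation matrix $U$, the rank of $I+U$ is $n$ minus the number of cycles. It lies between half the number of moved points and that number. Consequently
$$P_{g_1,1}P_{g_2,2}\approx P_{g_3,3}\qquad\text{for all }(g_1,g_2,g_3)\in\mathcal T.\tag{19}$$
The triples $(g,e,g)$ and $(e,g,g)$ give
$$P_{g,3}\approx P_{g,1}P_{e,2},\qquad P_{g,2}\approx P_{e,1}^{-1}P_{g,1}P_{e,2}.$$
Put $U_g=P_{g,1}P_{e,1}^{-1}$. Substituting in (19) gives $U_{g_1}U_{g_2}\approx U_{g_3}$. Also $\operatorname{rank}(I+U_J)\ge n/3$, so $U_J$ moves at least $n/3$ points.

By Lemma 1, $\mathsf M$ halts. This proves part 2 of Theorem 1. ∎

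## VII. Model Discussion and Extensions

### A. Delayed and imperfect feedback

Part 1 of Theorem 1 uses no feedback, while part 2 allows perfect feedback to all nodes. The theorem and its corollary therefore apply to every capacity between $C$ and $C_F$. This includes destination feedback that is delayed, lossy, limited to acknowledgments, or sent only to the source. Link-level feedback from relays is a different resource and is not covered.

### B. Converse bounds

Corollary 1 applies to any mechanically generated collection of valid upper bounds, such as a hierarchy of single-letter bounds with growing numbers of auxiliary variables. For each such collection there is a network whose capacity is below the min-cut, even with feedback, but for which the collection never certifies any improvement on the min-cut.

### C. Packets and the size of the gap

The results do not conflict with [1]–[3]. In a fixed network with long packets, the cost of describing erasures or identifying packets is a small fraction of the payload. The proof of Lemma 3 is specific to bits, so Theorem 1 is not asserted for other packet lengths.

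The gap in Theorem 1 depends on the network. The proof does not exclude approximation within a fixed percentage. Nor does it exhibit one network whose capacity is a noncomputable number, as [9] does in the Gaussian case.

## VIII. Conclusion

The min-cut theorem for wireless erasure networks depends essentially on the side information at the destination. Without it, the formula fails already with four nodes, and the unicast capacity of a general network cannot be computed. Feedback from the destination repairs neither failure. Broadcast and independent binary erasures suffice for this, with no interference and only one message.

## References

[1] A. F. Dana, R. Gowaikar, R. Palanki, B. Hassibi and M. Effros, "Capacity of wireless erasure networks," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[2] D. S. Lun, M. Médard, R. Koetter and M. Effros, "On coding for reliable communication over packet networks," *Physical Communication*, vol. 1, 2008.

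[3] B. Smith and B. Hassibi, "Wireless erasure networks with feedback," arXiv:0804.4298.

[4] N. Ratnakar and G. Kramer, "The multicast capacity of deterministic relay networks with no interference," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[5] R. Koetter, M. Effros and M. Médard, "A theory of network equivalence, Part I: Point-to-point channels," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[6] C. T. Li, "Undecidability of network coding, conditional information inequalities, and conditional independence implication," *IEEE Trans. Inf. Theory*, vol. 69, 2023.

[7] L. Kühne and G. Yashfe, "On entropic and almost multilinear representability of matroids," arXiv:2206.03465.

[8] G. Yashfe, "On the recognition problem for limits of entropy functions," arXiv:2509.06302.

[9] R. Wydaeghe, "The uncomputability of Gaussian network capacity," arXiv:2612.51166.

[10] Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, "MIP\*=RE," arXiv:2001.04383.

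[11] X. Wu, L. P. Barnes and A. Özgür, "'The capacity of the relay channel': Solution to Cover's problem in the Gaussian case," arXiv:1701.02043.

[12] J. Liu, "Minoration via mixed volumes and Cover's problem for general channels," arXiv:2012.14521.

[13] A. El Gamal, A. Gohari and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," arXiv:2101.11139.

[14] T. A. Courtade and A. Özgür, "Approximate capacity of Gaussian relay networks: Is a sublinear gap to the cutset bound plausible?" *Proc. IEEE ISIT*, 2015.

[15] Y. Bai, X. Wu and A. Özgür, "Information constrained optimal transport: From Talagrand, to Marton, to Cover," *IEEE Trans. Inf. Theory*, vol. 69, 2023.

[16] H. Fu, N. Yu, X. Zhang and T. Zhao, "LIN-MIP\*=RE," arXiv:2612.47621.

[17] K. Marton, "A simple proof of the blowing-up lemma," *IEEE Trans. Inf. Theory*, vol. 32, 1986.

[18] E. Friedgut, G. Kalai and A. Naor, "Boolean functions whose Fourier transform is concentrated on the first two levels," *Adv. Appl. Math.*, vol. 29, 2002.

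[19] W. Slofstra, "The set of quantum correlations is not closed," *Forum Math. Pi*, vol. 7, 2019.

[20] W. Slofstra and T. Vidick, "Entanglement in non-local games and the hyperlinear profile of groups," *Ann. Henri Poincaré*, vol. 19, 2018.

[21] R. Dougherty and K. Zeger, "Nonreversibility and equivalent constructions of multiple-unicast networks," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[22] A. Montanari, "Estimating random variables from random sparse observations," *Eur. Trans. Telecommun.*, vol. 19, 2008.
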